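\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\dL}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\tP}{\widetilde{\mathbb{P}}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\rp}{\mathrm{p}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\re}{\operatorname{Re}}

\title{A short proof of the limit theorem for the geodesic in the directed landscape near its endpoints under the upper tail conditioning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Condition the geodesic of the directed landscape to have length equal to $L$, or at least $L$. Liu, Ma and Tripathi found the joint limit, as $L\to\infty$, of its location and partial length at a time of order $L^{-3/2}$ from an endpoint. Their proof rests on an exact formula for the geodesic and on the asymptotics of the two-time distribution of the KPZ fixed point. We give a proof that needs neither. A short probabilistic argument expresses the limit through the maximizer of a parabolic Airy process plus a Brownian motion, under an exponential tilt. We then compute its density by counting the corners of a level line of Hammersley's process. The count also explains the fourth order differential operator in the answer.
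\end{abstract}

\section{Introduction}

\subsection{Motivation and main results}

Let $\dL(x,s;y,s')$ be the directed landscape \cite{DOV}. Write $\pi$ for its almost surely unique geodesic from $(0,0)$ to $(0,1)$, and $\dL(s)=\dL(0,0;\pi(s),s)$ for the length accumulated by time $s$. When $\dL(1)$ is conditioned to be large, $\pi(s)$ and $\dL(s)$ have Gaussian fluctuations at each fixed time \cite{Liu-rigid}, and the rescaled path converges to a Brownian bridge \cite{GHZ}. Close to the endpoints the fluctuations are no longer Gaussian. They are described by the following theorem of Liu, Ma and Tripathi, which we reprove here. The functions $\rp$ and $\hat\rp$ are defined in Section \ref{sec:def}.

\begin{thm}[{\cite[Theorem 1.1]{LMT}}]\label{thm:main}
Fix $t>0$ and a rectangle $\cR=(h_1,h_2)\times(x_1,x_2)$, and put $\tau=tL^{-3/2}$. As $L\to\infty$,
\begin{align}
\PP\big((L^{1/2}\dL(\tau),\,L\pi(\tau))\in\cR\ \big|\ \dL(1)\ge L\big)&\to\iint_\cR\rp(h,x;t)\,\rd h\,\rd x,\label{eq:m1}\\
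\PP\big((L^{1/2}(L-\dL(1-\tau)),\,L\pi(1-\tau))\in\cR\ \big|\ \dL(1)\ge L\big)&\to\iint_\cR\hat\rp(h,x;t)\,\rd h\,\rd x,\label{eq:m2}\\
\PP\big((L^{1/2}\dL(\tau),\,L\pi(\tau))\in\cR\ \big|\ \dL(1)= L\big)&\to\iint_\cR\rp(h,x;t)\,\rd h\,\rd x,\label{eq:m3}\\
\PP\big((L^{1/2}(L-\dL(1-\tau)),\,L\pi(1-\tau))\in\cR\ \big|\ \dL(1)= L\big)&\to\iint_\cR\rp(h,x;t)\,\rd h\,\rd x.\label{eq:m4}
\end{align}
\end{thm}

Conditioning on $\dL(1)=L$ means conditioning on $\dL(1)\in(L,L+\epsilon)$ and letting $\epsilon\downarrow0$. This agrees with the ratio of continuous densities used in \cite{LMT}. Our proof applies to the upper and the lower limit in $\epsilon$ alike.

The proof goes through a probabilistic description of $\rp$. Let $A(x)=\dL(0,0;x,t)$. Independently, let $W(x)=\mathbf B(2x)-2|x|$, where $\mathbf B$ is a standard two-sided Brownian motion. Set
\[
M=\max_{x\in\R}\,(A(x)+W(x)),\qquad X=\operatorname*{argmax}_{x\in\R}\,(A(x)+W(x)).
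\]
The maximum is attained, since $A$ is continuous and bounded above \cite[Corollary 10.7]{DOV}. The maximizer is almost surely unique, since the maxima over two disjoint compact intervals differ by a Gaussian increment of $W$ plus an independent term.

\begin{prop}\label{prop:density}
The measure $\tP=e^{2M-2t/3}\,\PP$ is a probability measure. Under $\tP$, the pair $(A(X),X)$ has density $\rp(h,x;t)$.
\end{prop}

In particular $\rp$ and $\hat\rp$ are probability densities. This is \cite[Proposition 1.3]{LMT}, which is proved there by separate tightness estimates.

\subsection{Definition of the joint density functions $\rp$ and $\hat\rp$}\label{sec:def}

The contour $\Gamma_{\rm L}$ runs in the left half plane from $\infty e^{-2\pi\ri/3}$ to $\infty e^{2\pi\ri/3}$ and crosses the real axis in $(-1,0)$. Let $\Gamma_{\rm R}=-\Gamma_{\rm L}$. All unbounded contours are oriented upwards. Put
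\[
f_{h,x;t}(u)=e^{-tu^3/3+xu^2+hu},\qquad F(u)=\frac{1-u}{1+u}\,f_{h,x;t}(u),\qquad \rD=\frac1{12}\partial_h^4+\frac14\partial_x^2+\partial_h\partial_t,
\]
and
\begin{equation}\label{eq:Phi}
\Phi(h,x,t)=e^{2h-2t/3}\sum_{n\ge0}\frac{(-1)^n}{(n!)^2}\int_{\Gamma_{\rm L}^n\times\Gamma_{\rm R}^n}\det\Big[\frac1{u_i-v_j}\Big]^2\prod_{i=1}^n\frac{F(u_i)}{F(v_i)}\frac{\rd u_i\,\rd v_i}{(2\pi\ri)^2}.
\end{equation}
By Hadamard's inequality the series converges and can be differentiated term by term. We define
\begin{equation}\label{eq:p}
\rp(h,x;t)=\rD\Phi(h,x,t),\qquad \hat\rp(h,x;t)=\int_0^\infty\rp(h+m,x;t)\,2e^{-2m}\,\rd m .
\end{equation}
This is \cite[Definition 1.7]{LMT}. Indeed, $\rD$ annihilates the term $n=0$, and for $n\ge1$ it turns the integrand of \eqref{eq:Phi} into the explicit form of $\mathrm I_n$ displayed after that definition.

\subsection{Relations to earlier work}

The only earlier proof that we know of is the one in \cite{LMT}. It starts from Liu's formula \cite{Liu-geo} for the joint density of $\pi(s)$, $\dL(s)$ and $\dL(1)-\dL(s)$, a contour integral of a double series of multiple integrals. It then adapts the steepest descent analysis of \cite{LZ} to that formula. This gives \eqref{eq:m3} and \eqref{eq:m4}, while \eqref{eq:m1} and \eqref{eq:m2} are derived there heuristically. We use no result of these three papers. Our inputs are standard facts about the Airy line ensemble and Poisson last passage percolation, each stated where it is needed.

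Several of the ideas have precedents. The process $W$ is the time zero profile of the upper tail field. This is \cite[Proposition 1.5]{LZ}, where the observation is credited to Dauvergne, and it matches the tent picture of \cite{GH}. Perturbing the top curve through the Brownian Gibbs property goes back to \cite{CH}. The maximum of an Airy process plus a Brownian motion was studied by replica methods in \cite{LD}. The moment identity in Section \ref{sec:hammersley} is due to Rains \cite{Rains}, and its proof by a change of measure follows \cite{EJS}. Tilted shock measures like the one used there appear for the exclusion process in \cite{BS}. The limit in Section \ref{sec:formula} is the usual one for two external sources \cite{BR00,BP}.

The operator $\rD$ is the linear part of the KP equation of \cite{QR}, and its discrete version \eqref{eq:toda} is the linear part of the Toda equation of \cite{MQR}. We use neither equation. The new steps, as far as we know, are the identity \eqref{eq:toda} and the argument of Section \ref{sec:local}.

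\subsection{Main idea of the proof and structure of the paper}

Cut the geodesic at time $\tau$. After rescaling, the short piece is $A$ and the long piece is an independent profile $B_T$. A first moment computation shows that, when $B_T$ is high, it looks like $W$ lifted by a height with density proportional to $e^{-2y}$. We only prove lower bounds of this kind, because the limit has total mass one and the upper bounds follow. To prescribe the exact length we push $A$ up by a small bump, which moves the maximum continuously. This is done in Section \ref{sec:thm}, assuming Proposition \ref{prop:density}.

Section \ref{sec:prop} proves Proposition \ref{prop:density} and does not depend on Section \ref{sec:thm}. In Hammersley's process a level set is bounded by a staircase, and the mixed derivative of its indicator counts the corners with signs. Both kinds of corners are Poisson points. Taking expectations expresses the law of the maximizer as a linear operator applied to a one-point distribution function. The operator scales to $\rD$ and the function scales to $\Phi$.

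\section{Proof of Theorem \ref{thm:main}}\label{sec:thm}

We recall from \cite{DOV} that $\dL$ has independent increments, obeys the metric composition law, and is invariant under the $1:2:3$ scaling. For $S=s'-s>0$, each of the profiles $\dL(0,s;\cdot,s')$ and $\dL(\cdot,s;0,s')$ has the law of the top curve of $(S^{1/3}\mathcal A_j(S^{-2/3}\,\cdot))_{j\ge1}$, where $(\mathcal A_j)$ is the parabolic Airy line ensemble.

Let $T=L^{3/2}>t$ and $B_T(x)=\dL(x,t;0,T)-T$, which is independent of $A$. Let $M_T$ and $X_T$ be the maximum and the almost surely unique maximizer of $A+B_T$. By scaling, and by exchanging the two pieces of the geodesic,
\begin{equation}\label{eq:scaling}
\begin{aligned}
\big(L^{1/2}\dL(\tau),\,L\pi(\tau),\,L^{1/2}(\dL(1)-L)\big)&\stackrel d=(A(X_T),X_T,M_T),\\
\big(L^{1/2}(L-\dL(1-\tau)),\,L\pi(1-\tau),\,L^{1/2}(\dL(1)-L)\big)&\stackrel d=(A(X_T)-M_T,X_T,M_T).
\end{aligned}
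\end{equation}
The variable $\dL(1)$ has the GUE Tracy--Widom law. Its density and upper tail at $L$ are asymptotic to $e^{-4T/3}/(8\pi L)$ and $\varepsilon_T:=e^{-4T/3}/(16\pi T)$ respectively \cite{TW,BBD}. Hence, locally uniformly in $m$,
\begin{equation}\label{eq:TW}
\PP(M_T>m)\sim\varepsilon_Te^{-2m},\qquad \PP(M_T\in\rd m)/\rd m\sim2\varepsilon_Te^{-2m}.
\end{equation}

All four statements will follow from one local limit.

\begin{prop}\label{prop:local}
Let $m\in\R$, and let $I_T$ be intervals of positive length whose endpoints tend to $m$. The law of $(A(X_T),X_T)$ given $M_T\in I_T$ converges weakly to $\rp(h,x;t)\,\rd h\,\rd x$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $\theta\in\{0,1\}$ let $\mathcal E_T=\{(A(X_T)-\theta M_T,X_T)\in\cR\}$. By Proposition \ref{prop:local},
\begin{equation}\label{eq:kappa}
\PP(\mathcal E_T\mid M_T\in I_T)\to\iint_\cR\rp(h+\theta m,x;t)\,\rd h\,\rd x .
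\end{equation}
Let $\kappa_T(m)$ be the upper or the lower limit of $\PP(\mathcal E_T\mid m<M_T<m+\epsilon)$ as $\epsilon\downarrow0$. Take $I_T=(m,m+\epsilon)$ with an $\epsilon<1/T$ that realizes $\kappa_T(m)$ up to an error $1/T$. This shows that $\kappa_T(m)$ tends to the right side of \eqref{eq:kappa} for every $m$. By \eqref{eq:scaling}, the case $m=0$ is \eqref{eq:m3} and \eqref{eq:m4}.

By Lebesgue's differentiation theorem, $\kappa_T$ is a version of $\PP(\mathcal E_T\mid M_T=\cdot\,)$. By \eqref{eq:TW} and Scheff\'e's lemma, the density of $M_T$ given $M_T\ge0$ tends to $2e^{-2m}$ in $L^1(0,\infty)$. Integrating $\kappa_T\in[0,1]$ against this density gives \eqref{eq:m1} and \eqref{eq:m2}.
\end{proof}

\subsection{Two lemmas on the parabolic Airy process}

The first lemma concerns the long piece.

\begin{lm}\label{lm:tail}
For every lower semicontinuous $\varphi:\R\to\R$,
\[
\liminf_{T\to\infty}\varepsilon_T^{-1}\,\PP\big(\sup(\varphi+B_T)>0\big)\ge e^{-2t/3}\,\EE\, e^{2\sup(\varphi+W)}.
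\]
\end{lm}

\begin{proof}
Let $P_x(y)=(4\pi x)^{-1/2}e^{-y^2/4x}$. Let $\mu$ be the infinite measure that describes $B=y+W$ when $y$ is drawn from $2e^{-2y-2t/3}\rd y$. For $x>0$ the variables $W(\pm x)$ have density $e^{-y-x}P_x(y)$. So for $x_1<\dots<x_k$ the $\mu$-density of $(B(x_1),\dots,B(x_k))$ is
\begin{equation}\label{eq:mu}
2e^{-2t/3}e^{x_1-x_k-y_1-y_k}\prod_{i<k}P_{x_{i+1}-x_i}(y_{i+1}-y_i).
\end{equation}
(This is immediate if some $x_i$ is $0$. Otherwise insert $0$ and integrate it out.)

The profile $B_T$ is the top curve of a line ensemble which is determinantal with the extended Airy kernel \cite{PS,Joh,CH}. In our coordinates, for $T$ large, this kernel is
\[
K(x,y;x',y')-\one_{x<x'}P_{x'-x}(y'-y),\qquad
K=\int_{\re u=-1}\int_{\re v=1}\frac{e^{T(u-u^3/3)}f_{y',x';-t}(u)}{e^{T(v-v^3/3)}f_{y,x;-t}(v)}\,\frac{\rd v\,\rd u}{(2\pi\ri)^2(v-u)}.
\]
For $u=-1+\ri s$ we have $u-u^3/3=-\frac23-s^2+\ri s^3/3$, and symmetrically for $v$. Laplace's method gives, for fixed $x,x'$ and all $y,y'$,
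\begin{equation}\label{eq:K}
|K|\le C\varepsilon_Te^{-y-y'},\qquad \varepsilon_T^{-1}K\to2e^{-2t/3}e^{x'-x-y-y'}.
\end{equation}

Fix $r_1,\dots,r_k\in\R$, and let $n_i$ be the number of curves above $r_i$ at $x_i$. Then $\EE\prod_i n_i$ is the integral of a $k\times k$ determinant over $\{y_i>r_i\text{ for all }i\}$. Expand it into products of factors $K$ and $P$. A factor $P$ strictly increases $x$, so every cycle of a permutation contains a factor $K$. Removing these factors leaves strings of heat kernels, and \eqref{eq:K} supplies a weight $e^{-y}$ at both ends of each string. Hence a term with $j$ factors $K$ contributes $O(\varepsilon_T^j)$.

The only term with $j=1$ is the cycle $1\to2\to\dots\to k\to1$. After division by $\varepsilon_T$ its integrand tends to \eqref{eq:mu}. The moment $\EE[(n_l-1)\prod_i n_i]$ is the analogous integral with $x_l$ listed twice. It has no term with $j=1$, so it is $O(\varepsilon_T^2)$. Since
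\[
0\le\prod_i n_i-\one\{\text{all }n_i\ge1\}\le\sum_l(n_l-1)\prod_i n_i,
\]
we obtain $\varepsilon_T^{-1}\PP(B_T(x_i)>r_i\text{ for all }i)\to\mu(B(x_i)>r_i\text{ for all }i)$. By inclusion--exclusion,
\[
\varepsilon_T^{-1}\PP\big(\max_i(\varphi+B_T)(x_i)>0\big)\to\mu\big(\max_i(\varphi+B)(x_i)>0\big)=e^{-2t/3}\,\EE\,e^{2\max_i(\varphi+W)(x_i)}.
\]
Now let the set $\{x_i\}$ increase to $\mathbb Q$ and use monotone convergence.
\end{proof}

The second lemma concerns the short piece. Let $\phi\ge0$ be continuous and piecewise linear with compact support. For $s\ge0$ put
\[
Z_s(A)=\exp\Big(-\frac s2\int\phi'\,\rd A-\frac{s^2}4\int(\phi')^2\Big).
\]
The first integral is a finite linear combination of values of $A$.

\begin{lm}\label{lm:shift}
For every measurable $\mathcal F\subset C(\R)$, we have $\PP(A\in\mathcal F)\ge\EE[Z_s(A);\,A+s\phi\in\mathcal F]$.
\end{lm}

\begin{proof}
Take an interval containing the support of $\phi$. Condition on $A$ outside it and on the lower curves of its line ensemble. By the Brownian Gibbs property \cite{CH}, $A$ is then a Brownian bridge of variance $2$ conditioned to stay above the second curve. For the free bridge the claim is an equality, by the Cameron--Martin formula. It survives the conditioning as an inequality, because $A+s\phi$ is above the second curve whenever $A$ is.
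\end{proof}

\subsection{Proof of Proposition \ref{prop:local}}\label{sec:local}

It suffices to show that, for every open $\cO\subset C(\R)$ and every bounded open interval $J$,
\begin{equation}\label{eq:lower}
\liminf_{T\to\infty}\PP(A\in\cO,\ X_T\in J\mid M_T\in I_T)\ge\tP(A\in\cO,\ X\in J).
\end{equation}
Indeed, let $\mathcal U\subset\R^2$ be open. Apply \eqref{eq:lower} to each open dyadic interval $J$ of length $2^{-n}$, with $\cO=\{A:(A(x),x)\in\mathcal U\text{ for all }x\in\bar J\}$. Sum over $J$ and let $n\to\infty$. As $X$ has no atoms, the sum of the right sides tends to $\tP((A(X),X)\in\mathcal U)$. The portmanteau theorem and Proposition \ref{prop:density} then finish the proof.

To prove \eqref{eq:lower}, fix an open interval $J_0$ with $\bar J_0\subset J$. Choose $\phi$ as in Lemma \ref{lm:shift}, with $0\le\phi\le1$, equal to $1$ on $J_0$ and to $0$ off $J$. For $0<\delta<1/2$ put $\eta=\delta^2$ and
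\[
\cO_\delta=\{A:\ A+s\phi\in\cO\text{ and }Z_s(A)\ge1-\sqrt\delta\text{ for all }s\in[0,\delta]\}.
\]
Each $A\in\cO$ belongs to $\cO_\delta$ once $\delta$ is small. Consider the event
\[
\mathcal G_T=\Big\{A\in\cO_\delta,\quad M_T\le m-\eta,\quad \sup_{J_0}(A+B_T)>m+\eta-\delta\Big\},
\]
and take $T$ so large that $I_T\subset(m-\eta,m+\eta)$.

On $\mathcal G_T$, the function $s\mapsto\max(A+s\phi+B_T)$ is $1$-Lipschitz. It lies below $I_T$ at $s=0$ and above $I_T$ at $s=\delta$. So it lies in $I_T$ for a set of $s\in[0,\delta]$ of measure at least $|I_T|$. For these $s$ the maximum exceeds $M_T$, so every maximizer lies in $J$. Apply Lemma \ref{lm:shift} with $B_T$ frozen, and integrate over $s\in[0,\delta]$:
\begin{equation}\label{eq:push}
\delta\,\PP(A\in\cO,\ X_T\in J,\ M_T\in I_T)\ge(1-\sqrt\delta)\,|I_T|\,\PP(\mathcal G_T).
\end{equation}

To bound $\PP(\mathcal G_T)$, let $\varphi=A-m+\eta+(\delta-2\eta)\one\{A\in\cO_\delta\}\one_{J_0}$. The event $\{\sup(\varphi+B_T)>0\}$ is the disjoint union of $\mathcal G_T$ and $\{M_T>m-\eta\}$. Moreover
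\[
\sup(\varphi+W)\ge\varphi(X)+W(X)=M-m+\eta+(\delta-2\eta)\one\{A\in\cO_\delta,\,X\in J_0\}.
\]
Apply Lemma \ref{lm:tail} with $A$ frozen, and then Fatou's lemma. Since $\tP$ has mass one, we get
\[
\liminf_{T\to\infty}\frac{\PP(\mathcal G_T)+\PP(M_T>m-\eta)}{\varepsilon_T}\ge e^{-2(m-\eta)}\Big(1+2(\delta-2\eta)\,\tP(A\in\cO_\delta,\,X\in J_0)\Big).
\]
By \eqref{eq:TW}, the second term on the left cancels the $1$ on the right, and $\PP(M_T\in I_T)\sim2e^{-2m}\varepsilon_T|I_T|$. Inserting both facts into \eqref{eq:push}, we find that the left side of \eqref{eq:lower} is at least
\[
(1-\sqrt\delta)(1-2\delta)\,\tP(A\in\cO_\delta,\,X\in J_0).
\]
Let $\delta\downarrow0$ and then $J_0\uparrow J$. \qed

\section{Proof of Proposition \ref{prop:density}}\label{sec:prop}

Sections \ref{sec:hammersley} and \ref{sec:corners} give two exact expressions for the law of a discrete maximizer. Section \ref{sec:maximizer} shows that the first converges to the $\tP$-law of $(A(X),X)$. Section \ref{sec:formula} shows that the second converges to $\rp$.

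\subsection{Hammersley's process with a weighted height}\label{sec:hammersley}

Let $\Pi^*$ be a Poisson process of intensity $1$ in $(0,\infty)^2$. Add independent Poisson points of intensity $\beta$ on the horizontal half-axis and $\beta'$ on the vertical one. A \emph{chain} is a set of points totally ordered by the coordinatewise order. For $q=(a,b)$, let $G(q)=G^{\beta,\beta'}(q)$ be the size of the longest chain in $[0,a]\times[0,b]$.

The sets $\{G\le k\}$ are bounded by disjoint down-right staircases, whose south-west corners are the points of $\Pi^*$. Let $\Pi$ be the set of their north-east corners. For $q'=(a',b')\le q$, let $\ell(q';q)$ be the size of the longest chain of $\Pi$ in $(a',a]\times(b',b]$, and put $\ell(q)=\ell(0;q)$. We use two facts about the rectangle $[0,a]\times[0,b]$.

\begin{itemize}
\item[(H1)] (Burke's theorem \cite[Theorem 3.1]{CG}.) If $\beta'=1/\beta$, then the points of $\Pi$ in the rectangle, the jumps of $G$ along its north side, and the jumps of $G$ along its east side are independent Poisson processes of intensities $1$, $\beta$ and $1/\beta$.
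\item[(H2)] $G(q)-G(q')$ is the size of the longest chain of these three kinds of points in $(a',a]\times(b',b]$. Indeed, such a chain has at most one point on each staircase separating $q'$ from $q$, and it can always be continued to the next staircase.
\end{itemize}

Now give the height an additive constant. Let $\sM$ be the $\sigma$-finite measure that describes $g=j+G^{\beta,\beta'}$ when $j\in\mathbb Z$ has weight $(\beta\beta')^j$. Thus $\sM$ restricted to $\{g(0)=0\}$ is a probability measure. Put
\[
\mathcal Z(q)=\exp\big((\beta-1/\beta')a+(\beta'-1/\beta)b\big).
\]

\begin{lm}\label{lm:burke}
Let $q=(a,b)$. Then $\sM(g(q)=k)=(\beta\beta')^k/\mathcal Z(q)$, and the following hold given $g(q)=k$.
\begin{itemize}
\item[(1)] The points of $\Pi$ below height $b$ and the jumps of $g(\cdot,b)$ are independent Poisson processes. The first has intensity $1$. The second has intensity $1/\beta'$ on $[0,a]$ and $\beta$ on $(a,\infty)$.
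\item[(2)] $g(q)-g(0)$ has the law of $G^{1/\beta',1/\beta}(q)$.
\end{itemize}
Moreover, $\sM$-almost everywhere, for all $q'=(a',b')$ with $b'\le b$,
\begin{equation}\label{eq:back}
g(q')=\min_{s\ge a'}\big[g(s,b)-\ell(q';(s,b))\big].
\end{equation}
\end{lm}

\begin{proof}
Let $\sM_0$ be the measure obtained when $\beta'$ is replaced by $1/\beta$, so that $j$ has weight $1$. Under $\sM_0$, the value $g(q)$ is distributed by counting measure and is independent of the increments of $g$. Let $n$ be the number of jumps on the north side. On the strip below height $b$, comparing the Poisson processes on the vertical axis gives
\[
\frac{\rd\sM}{\rd\sM_0}=(\beta\beta')^{g(0,b)}e^{-(\beta'-1/\beta)b}=\frac{(\beta\beta')^{g(q)}}{\mathcal Z(q)}\cdot(\beta\beta')^{-n}e^{(\beta-1/\beta')a}.
\]
The last factor changes the intensity on the north side from $\beta$ to $1/\beta'$. So the formula for $\sM(g(q)=k)$ and (1) follow from (H1), applied to arbitrarily wide rectangles. Statement (2) follows from (H1) and (H2) after rotating the rectangle by $180^\circ$.

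It is enough to check \eqref{eq:back} under $\sM_0$. Let $a\to\infty$ in (H2). A chain that uses the east side has size at most $\ell(a,b)+G(a,b)-G(a,0)$, which is $o(a)$ in probability. On the other hand $G(q)-G(q')\sim\beta a$, uniformly for bounded $q'$. So for arbitrarily large $a$ the longest chain avoids the east side, and this is \eqref{eq:back}.
\end{proof}

Let $\omega=g(\cdot,b)-g(q)$ and $\Lambda=\max_{s\ge0}[\ell(s,b)-\omega(s)]$. By \eqref{eq:back}, $g(0)=0$ exactly when $g(q)=\Lambda$. Hence, for every nonnegative functional $\psi$ of $\ell(\cdot,b)$ and $\omega$,
\begin{equation}\label{eq:tilt}
\sM[\psi;\,g(0)=0]=\mathcal Z(q)^{-1}\,\EE\big[(\beta\beta')^{\Lambda}\psi\big],
\end{equation}
where $\EE$ refers to the Poisson processes in (1). The case $\psi=1$ is Rains's identity $\EE(\beta\beta')^\Lambda=\mathcal Z(q)$.

\subsection{Counting corners}\label{sec:corners}

Define
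\[
\Psi_k(q)=\sM\big(g(0)\ge0,\ g(q)\le k\big),\qquad \Theta_k(q)=\sM\big(g(0)=0,\ g(q)=\ell(q)=k\big).
\]
Both are finite. They are continuous in $q$, since $g$ and $\ell$ are almost everywhere constant near any given point. For fixed $b$, let $\xi$ be the supremum of the set of minimizers of $g(\cdot,b)-\ell(\cdot,b)$.

\begin{lm}\label{lm:corners}
For every function $\psi\ge0$,
\begin{equation}\label{eq:argmin}
\sM\big[\psi(\ell(\xi,b),\xi);\,g(0)=0\big]=\beta\sum_k\int_0^\infty\psi(k,a)\,\Theta_k(a,b)\,\rd a .
\end{equation}
Moreover, as distributions on $(0,\infty)^2$,
\begin{equation}\label{eq:toda}
\Theta_{k+1}=\Psi_{k+1}-2\Psi_k+\Psi_{k-1}-\partial_a\partial_b\Psi_k .
\end{equation}
\end{lm}

\begin{proof}
We use the Mecke formula three times. It states that a Poisson process $\mathcal P$ of intensity $\lambda$ satisfies $\EE\sum_{q\in\mathcal P}\psi(q,\mathcal P)=\lambda\int\EE\,\psi(q,\mathcal P\cup\{q\})\,\rd q$.

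The step function $d=g(\cdot,b)-\ell(\cdot,b)$ tends to $+\infty$, and its minimum is $g(0)$ by \eqref{eq:back}. It increases only at the jumps of $g(\cdot,b)$, so $\xi$ is such a jump. By Lemma \ref{lm:burke} at $(0,b)$, these jumps are Poisson with intensity $\beta$, independently of $g(0,b)$ and $\ell(\cdot,b)$. Inserting a jump at a point $a$ of continuity of $d$ produces minimum $0$ and $\xi=a$ exactly when $d\ge0$ and $d(a)=0$. This proves \eqref{eq:argmin}.

For \eqref{eq:toda}, note that $\partial_a\partial_b\one\{g\le k\}$ consists of a mass $+1$ at each north-east corner of the bounding staircase and a mass $-1$ at each south-west corner. We integrate this with respect to $\sM$ over $\{g(0)\ge0\}$.

The south-west corners are the points $q\in\Pi^*$ with $g(q)=k+1$. Inserting $q$ into $\Pi^*$ raises $g(q)$ by one and does not affect $g(0)$. So these corners have intensity
\[
\sM\big(g(0)\ge0,\ g(q)=k\big)=\Psi_k(q)-\Psi_{k-1}(q).
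\]

The north-east corners are the points $q\in\Pi$ with $g(q)=k+1$. Apply Lemma \ref{lm:burke} on a strip containing the support of the test function. There $\Pi$ is Poisson, it is independent of the values of $g$ on the top edge, and $g$ is given by \eqref{eq:back}. Inserting $q$ into $\Pi$ does not affect $g(q)$, and it replaces $g(0)$ by $\min\{g(0),\,g(q)-\ell(q)-1\}$. Since $g(0)\le g(q)-\ell(q)$ always holds, these corners have intensity
\[
\sM\big(g(0)\ge0,\ g(q)=k+1,\ \ell(q)\le k\big)=\Psi_{k+1}(q)-\Psi_k(q)-\Theta_{k+1}(q).
\]
The difference of the two intensities is $\partial_a\partial_b\Psi_k$.
\end{proof}

\subsection{The limit of the maximizer}\label{sec:maximizer}

Let $N\to\infty$. Unless stated otherwise, we now take
\begin{equation}\label{eq:coords}
\beta=\beta'=e^{1/N},\qquad a=N^3t+2N^2x,\qquad b=N^3t,\qquad k=a+b+Nh .
\end{equation}
Let $\nu_N$ be the law of $(\ell(\xi,b),\xi)$ under the probability measure $\sM(\,\cdot\,;g(0)=0)$, written in the coordinates $(h,x)$. Use \eqref{eq:tilt} with $q=(b,b)$, and put
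\[
A^N(x)=\frac{\ell(a,b)-a-b}N,\qquad W^N(x)=\frac{a-b-\omega(a)}N .
\]
Let $M^N$ be the maximum of $A^N+W^N$ and $X^N$ the supremum of its maximizers. Then $\Lambda=2b+NM^N$, so
\begin{equation}\label{eq:nuN}
\int\psi\,\rd\nu_N=c_N\,\EE\big[e^{2M^N}\psi(A^N(X^N),X^N)\big],\qquad c_N=e^{4b/N-4b\sinh(1/N)}\to e^{-2t/3}.
\end{equation}

The processes $A^N$ and $W^N$ are independent. They converge in law to $A$ and $W$, uniformly on compact sets. For $W^N$ this is Donsker's theorem. For $A^N$ it is the convergence of Poisson last passage percolation to the parabolic Airy process \cite[Corollary 6.5]{DNV}.

To control large $|x|$, let $Y^N_\pm(R)=\sup_{\pm x\ge R}(A^N+W^N)(x)-W^N(\pm R)$ for $R\ge0$. Apply Rains's identity at $q=(b+2N^2R,b)$ with $(\beta,\beta')=(e^{1/N},e^{2/N})$. To the right of $q$, the increments of $\omega$ have the same law as before. Therefore
\[
\EE\,e^{3Y^N_+(R)}\le\mathcal Z(q)\,e^{-3(2b+2N^2R)/N}\to e^{3t-3R}.
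\]
The choice $q=(b-2N^2R,b)$ and $(\beta,\beta')=(e^{2/N},e^{1/N})$ gives the same limiting bound for $Y^N_-(R)$.

With $R=0$, these bounds show that $e^{2M^N}$ is uniformly integrable. Since $W(\pm R)\to-\infty$, they also show that $\sup_{|x|\ge R}(A^N+W^N)\to-\infty$ in probability as $N\to\infty$ and then $R\to\infty$. As $M^N\ge A^N(0)$, the variables $X^N$ are tight. The maximizer of $A+W$ is unique, so $(M^N,A^N(X^N),X^N)$ converges in law to $(M,A(X),X)$. Passing to the limit in \eqref{eq:nuN}, we get
\begin{equation}\label{eq:first}
\int\psi\,\rd\nu_N\to\EE\big[e^{2M-2t/3}\psi(A(X),X)\big]
\end{equation}
for every bounded continuous $\psi$. The case $\psi=1$ shows that $\tP$ is a probability measure.

\subsection{The limit of the formula}\label{sec:formula}

Put $\alpha=1/\beta$, and let $\chi$ be an independent variable with $\PP(\chi=i)=(1-\alpha^2)\alpha^{2i}$ for $i\ge0$. Summing over the value of $g(q)$ in Lemma \ref{lm:burke}(2) gives
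\begin{equation}\label{eq:Psi}
(1-\alpha^2)\Psi_k(q)=\beta^{2k}\mathcal Z(q)^{-1}\,\PP\big(G^{\alpha,\alpha}(q)+\chi\le k\big).
\end{equation}
By the RSK correspondence, $G^{\alpha,\alpha}(q)+\chi$ has the law of $\lambda_1$ under the Schur measure whose two specializations have generating functions $e^{az}/(1-\alpha z)$ and $e^{bz}/(1-\alpha z)$; see \cite[Section 7]{BR01} and \cite[Section 5]{BR00}. By \cite{Ok}, the set $\{\lambda_i-i\}$ is determinantal with kernel
\[
(i,j)\mapsto\oint\!\!\oint\frac{\mathcal J(z)}{\mathcal J(w)}\frac{w^j}{z^{i+1}}\frac{\rd z\,\rd w}{(2\pi\ri)^2(z-w)},\qquad \mathcal J(z)=e^{az-b/z}\,\frac{1-\alpha/z}{1-\alpha z},
\]
on circles $\alpha<|w|<|z|<1/\alpha$. The event $\lambda_1\le k$ says that there is no point in $[k,\infty)$. Expand its Fredholm determinant, sum the geometric series, and symmetrize in the variables $w_i$:
\[
\PP(\lambda_1\le k)=\sum_{n\ge0}\frac{(-1)^n}{(n!)^2}\oint\det\Big[\frac1{z_i-w_j}\Big]^2\prod_{i=1}^n\frac{\mathcal J(z_i)z_i^{-k}}{\mathcal J(w_i)w_i^{-k}}\frac{\rd z_i\,\rd w_i}{(2\pi\ri)^2}.
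\]

Let $(h,x,t)$ range over a compact subset of $\R^2\times(0,\infty)$, and fix $c>1+\max|x|/t$. Let $\Gamma$ be a contour in $\{\re u\le-1/2\}$ that passes to the right of $-1$ and agrees with the line $\re u=-c$ outside a bounded set. Substitute $z=e^{-u/N}$ and $w=e^{-v/N}$, and deform the circles so that $u\in\Gamma$ and $v\in-\Gamma$, with imaginary parts in $[-\pi N,\pi N]$. In the coordinates \eqref{eq:coords}, the right side of \eqref{eq:Psi} becomes
\[
\Phi^N(h,x,t)=e^{2h-2(a+b)(\sinh\frac1N-\frac1N)}\sum_{n\ge0}\frac{(-1)^n}{(n!)^2}\int\det\Big[\frac1{2N\sinh\frac{u_i-v_j}{2N}}\Big]^2\prod_{i=1}^n\frac{F_N(u_i)}{F_N(v_i)}\frac{\rd u_i\,\rd v_i}{(2\pi\ri)^2},
\]
where
\[
F_N(u)=\frac{1-e^{(u-1)/N}}{1-e^{-(u+1)/N}}\exp\Big(2N^3t\big(\tfrac uN-\sinh\tfrac uN\big)+2N^2x\big(e^{-u/N}-1+\tfrac uN\big)+hu\Big).
\]
We take this as the definition of $\Phi^N$ for all real $h$.

The integrand and the prefactor converge pointwise to those of \eqref{eq:Phi}. For domination, let $u=-c+\ri y$ with $|y|\le\pi N$. The real part of the exponent in $F_N(u)$ equals its value at $y=0$, which is bounded, minus
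\[
(ae^{c/N}-be^{-c/N})(1-\cos(y/N))=\big(2(ct+x)+o(1)\big)N^2(1-\cos(y/N))\ge c'y^2
\]
for some $c'>0$. The fraction in $F_N(u)$ is $O(1+|u|)$. So $F_N(u)$ has a Gaussian bound that is uniform in $N$. The same holds for $1/F_N(v)$, with $ct-x$ in place of $ct+x$. The matrix entries have modulus at most $1$, since $|\re(u_i-v_j)|\ge1$, so the squared determinant is at most $n^n$. Each derivative in $h$, $x$ or $t$ brings down a factor bounded by $C(1+\sum_i(|u_i|^3+|v_i|^3))$, and these factors converge as well. By Cauchy's theorem, $\pm\Gamma$ can be bent to $\Gamma_{\rm L},\Gamma_{\rm R}$ in the limit. Dominated convergence now shows that
\[
\Phi^N\to\Phi\quad\text{locally uniformly, together with all derivatives.}
\]

In particular $\Psi_k$ is smooth, so \eqref{eq:toda} holds pointwise. By \eqref{eq:coords},
\[
\partial_a=\frac{\partial_x}{2N^2}-\frac{\partial_h}N,\qquad
\partial_b=\frac{\partial_t}{N^3}-\frac{\partial_x}{2N^2}-\frac{\partial_h}N,\qquad
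\partial_a\partial_b=\frac{\partial_h^2}{N^2}-\frac{\frac14\partial_x^2+\partial_h\partial_t}{N^4}+\frac{\partial_x\partial_t}{2N^5}.
\]
By Taylor's formula, the second difference in $k$ acts on $\Phi^N$ as $N^{-2}\partial_h^2+\frac1{12}N^{-4}\partial_h^4+O(N^{-6})$. The terms of order $N^{-2}$ cancel in \eqref{eq:toda}, and those of order $N^{-4}$ add up to $\rD$. Since $1-\alpha^2\sim2/N$, we obtain
\[
2N^3\,\Theta_{k+1}(a,b)=\rD\Phi(h,x,t)+o(1)=\rp(h,x;t)+o(1),
\]
locally uniformly in $(h,x)$.

Finally, in \eqref{eq:argmin} we have $\rd a=2N^2\,\rd x$, and the sum over $k$ is a Riemann sum in $h$ of mesh $1/N$. Hence $\int\psi\,\rd\nu_N\to\iint\psi(h,x)\,\rp(h,x;t)\,\rd h\,\rd x$ for every continuous $\psi$ with compact support. Comparing with \eqref{eq:first} proves Proposition \ref{prop:density}. \qed

\end{document}
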